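\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{propo}{Proposition}
\newtheorem{lemme}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{ques}{Question}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\ov}{\overline}
\newcommand{\h}{\widehat h}
\newcommand{\vol}{\widehat{\operatorname{vol}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\p}{\mathfrak p}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\begin{document}

\title{Density of non-degenerate points\\ at the essential minimum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrule
\bigskip
\noindent\textbf{Abstract}

\medskip
\noindent Let $V$ be a subvariety of an abelian variety, contained in no proper algebraic subgroup. Ratazzi proved that the points of $V$ lying in no such subgroup and having height at most $\h(V)/\deg V+\varepsilon$ are Zariski dense. We lower the threshold to the essential minimum of $V$, which is optimal. We can also prescribe, up to $\varepsilon$, any height above this minimum, together with any large admissible degree, while keeping the points at a definite distance from all proper subgroups. This follows from a Hilbert irreducibility theorem with prescribed heights. On a curve which is not a translate of an elliptic curve, we show that all but finitely many of the points near the essential minimum avoid every proper subgroup.

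\bigskip
\hrule
\medskip
\noindent\textit{Keywords:} abelian varieties, essential minimum, Hilbert irreducibility
\medskip
\hrule

\section{Introduction}

The N\'eron--Tate height on an abelian variety $A$ was extended from points to subvarieties by Philippon \cite{Ph} and Zhang \cite{Zh1}. The height $\h(V)$ of a subvariety of dimension $d$ controls its essential minimum $\mu(V)$ through Zhang's inequalities
\[
\frac{\h(V)}{(d+1)\deg V}\le \mu(V)\le \frac{\h(V)}{\deg V}.
\]
By Ullmo \cite{Ul} and Zhang \cite{Zh2}, these numbers vanish only for torsion subvarieties. Lower bounds of Lehmer type, such as that of David and Hindry \cite{DH}, apply to \emph{non-degenerate} points, those lying in no proper algebraic subgroup. To pass from points to subvarieties one therefore needs non-degenerate points of small height on $V$. Following the work of Amoroso and David \cite{AD} on tori, Ratazzi \cite[Th\'eor\`eme 1]{Ra} proved that if $V$ lies in no proper algebraic subgroup, then its non-degenerate points of height at most $\h(V)/\deg V+\varepsilon$ are Zariski dense for every $\varepsilon>0$. This threshold can be as large as $(d+1)\mu(V)$.

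\begin{ques}
Can the threshold be lowered to $\mu(V)$? Is it even true that, outside a proper closed subset, every point of height close to $\mu(V)$ is non-degenerate?
\end{ques}

The essential minimum is now much better understood. Balla\"y \cite{Ba} showed that it is computed by small sections, and Qu and Yin \cite{QY} removed his semipositivity assumption. Szachniewicz \cite{Sz} determined the possible limits of heights along generic sequences. On the affine line, Burgos Gil, Menares, Qu and Sombra \cite{BMQS} showed that the heights of algebraic integers are dense above the essential minimum. To our knowledge, these works do not address non-degeneracy, nor do they produce points of every large degree with a given Galois group.

We answer the first question affirmatively, in a form which is sharp in the height, the degree and the distance to subgroups. We settle the second question for curves and give a partial answer in higher dimension.

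\subsection{Degree and height}

Let $A$ be an abelian variety over a number field $k$. Let $L$ be an ample symmetric line bundle on $A$, with canonical adelic metric $\ov L$ and N\'eron--Tate height $\h$. We write $\End(A)$ for the ring of endomorphisms over $\ov k$. Unless stated otherwise, $V\subset A$ is a geometrically irreducible closed subvariety over $k$ of dimension $d\ge1$.

\begin{defi}
We put $\deg V=L^d\cdot V$ and $\h(V)=\ov L^{d+1}\cdot V$. The \emph{essential minimum} $\mu=\mu(V)$ is the infimum of the $\theta$ for which $\{x\in V(\ov k):\h(x)\le\theta\}$ is Zariski dense in $V$.
\end{defi}

\begin{defi}
A subgroup $\Gamma\subset A(\ov k)$ is \emph{saturated} if it has finite rank, is stable under $\End(A)$, and contains every point having a positive multiple in $\Gamma$. A point or subvariety is \emph{$\Gamma$-degenerate} if it lies in $\gamma+B$ for some $\gamma\in\Gamma$ and some abelian subvariety $B\ne A$ over $\ov k$. For $r\ge1$ we put
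\[
\Delta_r(x)=\inf\bigl\{\h(x-y):\ y\in\Gamma+B(\ov k),\ \operatorname{codim}B\ge r\bigr\}.
\]
\end{defi}

Every subgroup of finite rank lies in a saturated one. The case $\Gamma=A_{\rm tors}$ gives the usual notion of degeneracy.

\begin{defi}
The \emph{index} of a variety is the greatest common divisor of the degrees over $k$ of its smooth closed points. It is unchanged on passing to a dense open subset \cite{GLL}.
\end{defi}

Let now $X$ be a smooth projective geometrically irreducible variety over $k$ of dimension $d\ge1$. Let $\mathcal E(X)$ be the space of integrable adelic $\Q$-line bundles \cite{Zh1} on smooth projective modifications of $X$, up to isometry and pull-back. Heights, arithmetic intersection numbers and arithmetic volumes are divided by $[k:\Q]$. A real number $t$ also denotes the trivial bundle with $\|1\|=e^{-t}$ at the archimedean places. Thus $h_{\ov M+t}=h_{\ov M}+t$ and $t\cdot\ov M^d=tM^d$.

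A section is \emph{small} if its norm is at most $1$ everywhere at every place. We write $\ov M\le\ov M'$ if a positive multiple of $\ov M'-\ov M$ has a non-zero small section. A class is \emph{nef} if it is semipositive and its height function is non-negative. Intersection numbers of nef classes are non-negative and increase with each factor.

A \emph{model} is a normal flat projective $\mathcal O_k$-scheme whose generic fibre is a smooth modification of $X$. A hermitian line bundle on a model is \emph{ample} if it is relatively ample, its curvature is positive, and the groups of sections of its large multiples are generated by sections of sup norm $<1$.

\begin{defi}
A \emph{height functional} on $X$ is a linear map $\ell:\mathcal E(X)\to\R$ with $\ell(1)=1$ and $\ell(\ov M)\ge0$ whenever $\ov M\ge0$.
\end{defi}

These are the normalised GVF functionals of \cite{Sz}. We use two examples. A sequence $(x_n)$ is \emph{generic} if each proper closed subset contains only finitely many of its terms. If such a sequence has bounded height for one big line bundle, then it has bounded height for every class, and the limit of $h_{\ov M}(x_n)$ along a non-principal ultrafilter is a height functional. Next, if $\ell$ is a height functional, $L$ is nef and big on $X$, and $s\ge0$, then
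\begin{equation}\label{shift}
\ov M\longmapsto \ell(\ov M)+s\,\frac{M\cdot L^{d-1}}{L^d}
\end{equation}
is again a height functional.

\subsection{Results}

Fix a saturated subgroup $\Gamma$.

\begin{theo}\label{main}
Suppose that $V$ is not $\Gamma$-degenerate. There is $c=c(A,L,V,\Gamma)>0$ with the following property. Let $\theta>\mu(V)$, let $\varepsilon>0$, and let $U\subset V$ be a dense open subset. For every large enough multiple $D$ of the index of $V$, there is $x\in U(\ov k)$ such that
\begin{enumerate}
\item[(i)] $|\h(x)-\theta|\le\varepsilon$;
\item[(ii)] $\Delta_1(x)\ge c\min\{1,\theta-\mu(V)\}$, and in particular $x$ is not $\Gamma$-degenerate;
\item[(iii)] $[k(x):k]=D$, and the normal closure of $k(x)/k$ has Galois group $\mathfrak S_D$.
\end{enumerate}
There are at least $e^{c'D^2}$ such points, with $c'>0$ independent of $D$.
\end{theo}

\begin{rem}
Each part is sharp. No threshold below $\mu(V)$ can work, by definition. The degree of a smooth point is a multiple of the index. For $V=A$ we have $\mu(V)=0$ and $\Delta_1\le\h$, so the linear order in (ii) cannot be improved. Finally, counting minimal polynomials shows that only $e^{O(D^2)}$ points have degree $D$ and bounded height.
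\end{rem}

In the setting of \cite{Ra} we obtain the following.

\begin{coro}\label{dens}
Let $K/k$ be finite, and let $V$ be a $K$-irreducible subvariety of $A$ lying in no proper algebraic subgroup. For every $\varepsilon>0$, the non-degenerate points of $V$ of height at most $\mu(V)+\varepsilon$ are Zariski dense. If $0<\dim V<\dim A$, then
\[
\mu(V)<\frac{\h(V)}{\deg V}.
\]
In that case Ratazzi's theorem therefore holds with $\varepsilon=0$, and even with some $\varepsilon<0$.
\end{coro}

Our answer to the second question is as follows.

\begin{theo}\label{gap}
\begin{enumerate}
\item[(a)] Let $V$ be a curve which is neither $\Gamma$-degenerate nor a translate of an elliptic curve. There is $\varepsilon_0>0$ such that only finitely many $x\in V(\ov k)$ satisfy
\[
\h(x)\le\mu(V)+\varepsilon_0\quad\text{and}\quad\Delta_1(x)\le\varepsilon_0 .
\]
\item[(b)] Suppose that $V\ne A$ and that the image of $V$ in each quotient $A/B$ has dimension $\min\{d,\dim A/B\}$. There is $\varepsilon_0>0$ such that the $x\in V(\ov k)$ with $\h(x)\le\mu(V)+\varepsilon_0$ and $\Delta_d(x)\le\varepsilon_0$ are not Zariski dense.
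\end{enumerate}
\end{theo}

\begin{rem}
The condition on $\h(x)$ cannot be dropped: if $V$ maps onto a quotient of dimension $d$, the preimages of its torsion points are dense in $V$ and satisfy $\Delta_d=0$. Translates of elliptic curves must also be excluded. More generally, suppose that $V$ is stable under an abelian subvariety $B\ne0$. The points of least height on a coset $x+B$ are dense in it and degenerate, so degenerate points of height at most $\mu(V)+\varepsilon$ are dense in $V$.

We do not know whether the second question has a positive answer for every non-degenerate $V$ with finite stabiliser. We also give no explicit value for $\varepsilon_0$, or for the least degree in Theorem \ref{main}.
\end{rem}

Theorem \ref{main} comes from a statement about arbitrary varieties. If $Y\to U$ is finite \'etale, call a closed point of $U$ \emph{inert} when its fibre is irreducible.

\begin{theo}\label{hilb}
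Let $\ell$ be a height functional on $X$, let $\ov M_1,\dots,\ov M_r\in\mathcal E(X)$, and let $\varepsilon>0$. Let $U\subset X$ be a dense open subset and $Y\to U$ a finite \'etale cover with $Y$ irreducible. There is $c'>0$ such that, for every large enough multiple $D$ of the index of $X$, at least $e^{c'D^2}$ closed points $x\in U$ of degree $D$ are inert, have Galois group $\mathfrak S_D$, and satisfy
\[
|h_{\ov M_i}(x)-\ell(\ov M_i)|\le\varepsilon\qquad(1\le i\le r).
\]
\end{theo}

\begin{rem}
The existence of a point satisfying the last inequalities is Szachniewicz's theorem \cite{Sz}, and we follow his strategy. What we add is the inertness, the exact degree, the Galois group and the count. For Zariski density alone, his theorem could replace Theorem \ref{hilb} in Section \ref{smain}.
\end{rem}

We give two further consequences. The first contains the optimal form of the density theorem of \cite{AD}.

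\begin{coro}\label{semiab}
Let $V$ be a geometrically irreducible subvariety of positive dimension of a semiabelian variety $G$, lying in no proper algebraic subgroup. Let $h$ be the height given by an integrable adelic metric on an ample line bundle over a compactification of $V$, for instance the Weil height if $G=\mathbb G_m^n$. Let $\theta$ be at least the essential minimum of $h$, and let $\varepsilon>0$. Then the points $x\in V(\ov k)$ with $|h(x)-\theta|\le\varepsilon$ that lie in no proper algebraic subgroup are Zariski dense.
\end{coro}

\begin{coro}\label{conj}
Suppose that $V$ lies in no translate of a proper abelian subvariety and that $\End(A)$ is defined over $k$. Then $x$ in Theorem \ref{main} can be chosen so that any $D-1$ of its conjugates form a non-degenerate point of $A^{D-1}$.
\end{coro}

Sections \ref{skey} and \ref{slem} contain the tools. The remaining sections prove the three theorems and then the corollaries.

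\section{The key proposition}\label{skey}

We need an arithmetic Bertini theorem with base points and congruence conditions. Its analytic input is the following result of Qu and Yin \cite[Theorem 4.10]{QY}.
\begin{itemize}
\item[(D)] If $\ov Q$ is ample on a model $\mathcal X$, there are $n_i\to\infty$ and $u_i\in H^0(\mathcal X,n_iQ)$ such that $\|u_i\|_{\sup}\to1$ and $n_i^{-1}\log\|u_i\|\to0$ in $L^1(\mathcal X(\C))$.
\end{itemize}
The perturbation and counting arguments below are adapted from \cite{QY} and from Charles \cite{Cha}.

\begin{propo}\label{key}
Let $\ov Q$ be ample on a model $\mathcal X$ with generic fibre $X$. Let $Z\subset X$ be a finite subscheme, and put
\[
\Lambda_m=\{s\in H^0(\mathcal X,mQ): s|_Z=0\}.
\]
Let $S$ be a finite set of primes of $k$ with integral fibre. For each large $m$ and each $\p\in S$, fix a non-zero class in $\Lambda_m/\p\Lambda_m$.

Then there are $c>0$ and, for every large $m$, at least $e^{cm^2}$ pairwise non-proportional sections $s\in\Lambda_m$ such that:
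\begin{enumerate}
\item[(a)] $s$ lies in the given classes, and $\dv(s)$ has no vertical component;
\item[(b)] the generic fibre of $\dv(s)$ is smooth, provided $d\ge2$ and $Z$ is reduced;
\item[(c)] for each hermitian line bundle $\ov M$ on $\mathcal X$ we have, uniformly in $s$,
\[
\ov M\cdot\ov Q^{d-1}\cdot\dv(s)=m\,\ov M\cdot\ov Q^d+o(m).
\]
\end{enumerate}
\end{propo}

\begin{proof}
The quotient $H^0(\mathcal X,mQ)/\Lambda_m$ is torsion-free. So if the fibre at $\p$ is integral, a section $s\in\Lambda_m$ vanishes on it exactly when $s\in\p\Lambda_m$.

Choose an integer $N\ge1$ divisible by the primes of $S$ and by those with non-integral fibre. For $\p\mid N$ outside $S$, pick on each component of the fibre a closed point outside the closure of $Z$. By Serre vanishing, for large $m$ some class in $\Lambda_m/\p\Lambda_m$ is non-zero at all these points. The Chinese remainder theorem now gives a coset of $N\Lambda_m$ whose members lie in the given classes and have no vertical component above $N$.

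\smallskip
\emph{A small basis.} The ideal $\bigoplus\Lambda_m$ is a finite module over the ring generated by $H^0(\mathcal X,m_0Q)$, for a suitable large $m_0$. By ampleness, $\Lambda_m$ is therefore generated by sections of exponentially small norm. Let $R$ be its rank over $\mathcal O_k$, and put $n=[k:\Q]$. For large $m$ we have $m/2\le R=O(m^d)$. Passing from generators of a lattice to a basis multiplies the norms by at most the rank. Hence there is $\eta\in(0,1/10)$ such that $\Lambda_m$ has a $\mathbb Z$-basis $\sigma_1,\dots,\sigma_{nR}$ of sup norms at most $e^{-4\eta m}$ for large $m$.

\smallskip
\emph{A real section.} Rescale the $u_i$ of (D) to have sup norm $1$. For fixed $i$, write $m=qn_i+\rho$ with $\rho$ in a fixed finite set on which $\Lambda_\rho\neq0$. Let $\tau_\rho$ be a non-zero element of $\Lambda_\rho$, rescaled to have sup norm $1$. Then $\tau_\rho u_i^q\in\Lambda_m\otimes\R$, and
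\[
\bigl\|m^{-1}\log\|\tau_\rho u_i^q\|\bigr\|_{L^1}\le\bigl\|n_i^{-1}\log\|u_i\|\bigr\|_{L^1}+O_i(1/m).
\]
Letting $i$ grow slowly with $m$, we get $v_m\in\Lambda_m\otimes\R$ with $\|v_m\|_{\sup}\le1$ and $m^{-1}\log\|v_m\|\to0$ in $L^1$.

\smallskip
\emph{A grid of sections.} Let $s_0$ be a member of our coset closest to $v_m$. Put $T=\lfloor e^{\eta m}\rfloor$, and consider
\[
s=s_0+N\sum_i a_i\sigma_i,\qquad a_i\in\{1,\dots,T\}.
\]
For large $m$, all these satisfy $\|s-v_m\|_{\sup}\le e^{-\eta m}$. So $\|s\|_{\sup}\le2$, and $m^{-1}\log\|s\|\to0$ in measure, uniformly in $s$. In particular $s\ne0$. These functions are $c_1(\ov Q)$-plurisubharmonic, so by compactness they also tend to $0$ in $L^1$. The induction formula
\[
\ov M\cdot\ov Q^{d-1}\cdot\dv(s)=m\,\ov M\cdot\ov Q^d+\frac1n\int_{\mathcal X(\C)}\log\|s\|\,c_1(\ov M)\,c_1(\ov Q)^{d-1}
\]
gives (c) on the whole grid.

Suppose that $s$ vanishes on the fibre at a prime $\p\nmid N$ of residue characteristic $p$. The same formula with $\ov M=\ov Q$ shows that $p\le e^{Cm}$, with $C$ fixed. The $\sigma_i$ span $\Lambda_m/\p\Lambda_m$, which has dimension at least $R$ over $\mathbb F_p$. So the proportion of the grid lying in $\p\Lambda_m$ is at most $(1/p+1/T)^R$. Summing separately over $p\le T$ and $p>T$, we see that (a) fails for a proportion at most
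\[
n\bigl(T(3/4)^R+e^{Cm}(2/T)^R\bigr)=o(1).
\]

In the situation of (b), the singular members of $|mQ|$ lie in the discriminant, a hypersurface of degree $O(m^d)$. By Bertini's theorem it does not contain $\Lambda_m\otimes k$ for large $m$. It therefore contains a proportion $O(m^d/T)=o(1)$ of the grid.

Finally, a $k$-line contains at most $T^n$ points of the grid. This leaves at least $\frac12T^{n(R-1)}$ pairwise non-proportional sections.
\end{proof}

\section{Three lemmas on heights}\label{slem}

We use the following known results. Recall that a class of positive arithmetic volume is $\ge0$.
\begin{itemize}
\item[(S)] (Yuan \cite{Y1}.) If $\ov E$ and $\ov F$ are nef, then $\vol(\ov E-\ov F)\ge\ov E^{d+1}-(d+1)\ov E^d\cdot\ov F$. The adelic case follows from the hermitian one by continuity.
\item[(F)] (Chen \cite{Che}, Yuan \cite{Y2}.) If $\ov M$ is a hermitian $\Q$-line bundle of positive volume on a model, then $\vol(\ov M)$ is the supremum of $\ov Q^{d+1}$ over the ample $\Q$-line bundles $\ov Q\le\ov M$ on dominating models.
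\item[(B)] (Balla\"y \cite[Theorem 1.2]{Ba}.) If $\ov M$ is semipositive, $M$ is big and $t$ is less than the essential minimum of $h_{\ov M}$, then $\ov M-t\ge0$.
\end{itemize}
Write $\ov M\in\mathcal E(X)$ as a difference $\ov E-\ov F$ of nef classes. For nef $\ov Q$ and rational $t\in(0,1]$, applying (S) to $\ov Q+t\ov E$ and $t\ov F$ gives
\begin{equation}\label{siu}
\vol(\ov Q+t\ov M)\ge\ov Q^{d+1}+(d+1)t\,\ov Q^d\cdot\ov M-Ct^2 .
\end{equation}
Here $C$ depends only on $d$ and on an upper bound for the intersection numbers formed from $\ov Q$, $\ov E$ and $\ov F$.

The first lemma is in substance due to Szachniewicz \cite{Sz}, whose method goes back to Ben Yaacov and Hrushovski. We prove the form that we need.

\begin{lemme}\label{approx}
Let $\ell$ be a height functional, let $\ov M_1,\dots,\ov M_r$ be hermitian $\Q$-line bundles on a model $\mathcal X$, and let $\varepsilon>0$. There is an ample hermitian line bundle $\ov Q$ on a dominating model such that
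\[
\left|\frac{\ov Q^d\cdot\ov M_i}{Q^d}-\ell(\ov M_i)\right|\le\varepsilon\qquad(1\le i\le r).
\]
\end{lemme}

\begin{proof}
Fix $\ov H$ ample on $\mathcal X$ and $\delta>0$, and put $\lambda(\ov M)=\ell(\ov M)+\delta\,\ov H^d\cdot\ov M$. Let $\ov Q$ range over the ample $\Q$-line bundles on dominating models. Then $\lambda(\ov Q)\ge\delta\,\ov H^d\cdot\ov Q>0$. By (S),
\begin{equation}\label{bound}
\ov Q\le a\ov H\quad\text{for every rational }a>\frac{(d+1)\lambda(\ov Q)}{\delta\,\ov H^{d+1}} .
\end{equation}
Hence $\kappa=\sup\ov Q^{d+1}/\lambda(\ov Q)^{d+1}$ is finite and positive. By (F), every hermitian class $\ov N$ of positive volume satisfies $\vol(\ov N)\le\kappa\lambda(\ov N)^{d+1}$.

Choose $\ov Q_j$ with $\lambda(\ov Q_j)\to1$ and $\ov Q_j^{d+1}\to\kappa$. Fix a hermitian $\Q$-line bundle $\ov M$ on $\mathcal X$. By \eqref{bound}, inequality \eqref{siu} holds for all $\ov Q_j$ with the same $C$, and its right side is positive for small $t$ and large $j$. Thus
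\[
\kappa+(d+1)t\limsup_j\ov Q_j^d\cdot\ov M-Ct^2\le\kappa\bigl(1+t\lambda(\ov M)\bigr)^{d+1}.
\]
Let $t\to0$, and then repeat with $-\ov M$. This gives $\ov Q_j^d\cdot\ov M\to\kappa\lambda(\ov M)$. In particular $Q_j^d\to\kappa\lambda(1)$. The ratios in the statement therefore tend to $\lambda(\ov M_i)/\lambda(1)$, which is close to $\ell(\ov M_i)$ for small $\delta$. They do not change when we clear the denominator of $\ov Q_j$.
\end{proof}

Call $\ov P\in\mathcal E(X)\otimes\R$ a \emph{nef real class} if it is a limit of nef classes $\ov P_j\in\mathcal E(X)$ inside a finite-dimensional space spanned by classes with smooth archimedean metrics. Its curvature $\omega_P$ is defined by linearity. The next lemma is the usual variational argument for equidistribution, as in \cite{Y1}.

\begin{lemme}\label{equi}
Let $\ov P$ be a nef real class with $P^d>0$, and let $\ell$ be a height functional with $\ell(\ov P)=0$. Then $\ell(\ov M)=\ov P^d\cdot\ov M/P^d$ for every $\ov M\in\mathcal E(X)$. In particular, the measure $\omega_P^d/P^d$ is determined by $\ell$.
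\end{lemme}

\begin{proof}
Suppose that $\ov P^d\cdot\ov M>0$. By \eqref{siu}, for some small $t$ the class $\ov P_j+t\ov M$ has positive volume for all large $j$. Hence $\ell(\ov P_j)+t\ell(\ov M)\ge0$, and so $\ell(\ov M)\ge0$. For general $\ov M$, apply this to $\pm\ov M-a$ for all rational $a<\pm\ov P^d\cdot\ov M/P^d$. The last assertion follows by taking for $\ov M$ the trivial bundle with arbitrary smooth archimedean metrics.
\end{proof}

\begin{lemme}\label{schwarz}
Let $X$ be a resolution of $V$. Let $\ov P$ be a nef real class on $X$ such that $\omega_P^d$ vanishes identically on no non-empty open subset of $X(\C)$. If $V$ has a point of height less than $\mu$, then $\ov P^d\cdot\ov L>\mu P^d$.
\end{lemme}

\begin{proof}
Let $y\in X(\ov k)$ have height $\mu-3\eta$, with $\eta>0$. Over $k(y)$, choose \'etale coordinates $z$ centred at $y$ and a local generator $\xi$ of $L$. Let $v$ run over the places of $k(y)$, with the usual weights $n_v$.

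We can choose radii $r_v\in(0,1]$ and numbers $\eta_v\ge0$ such that $z$ identifies a $v$-adic neighbourhood of $y$ with the open polydisc of radius $r_v$, and $\log\|\xi\|_v$ differs there from its value at $y$ by at most $\eta_v$. For almost all $v$ we can take $r_v=1$ and $\eta_v=0$. By continuity of the metrics we can arrange that $\sum n_v\eta_v\le\eta$ and $C:=-\sum n_v\log r_v>0$.

Let $\mu-\eta<t<\mu$. By (B), some multiple $m(\ov L-t)$ has a non-zero small section $s=F(z)\xi^m$. From now on, norms refer to $\ov L-t$. Let $a$ be the order of $F$ at $0$, and let $b\ne0$ be a Taylor coefficient of degree $a$. Cauchy's inequality gives
\[
|b|_v\,r_v^a\,e^{-m\eta_v}\|\xi(y)\|_v^m\le1
\]
for every $v$. By the product formula,
\[
Ca\ge m\bigl(t-\h(y)-\eta\bigr)\ge m\eta .
\]

At an archimedean place $v$, the Schwarz lemma gives $\|s\|\le\rho^ae^{2m\eta_v}$ on the polydisc of radius $\rho r_v$, for $0<\rho<1$. Taking $\rho$ small, we get a non-empty open set $\Omega\subset X(\C)$, independent of $t$, $m$ and $s$, on which $\|s\|\le e^{-m}$.

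Compute $m(\ov L-t)\cdot\ov P_j^d$ by the induction formula with the section $s$. All the terms are non-negative, so
\[
(\ov L-t)\cdot\ov P_j^d\ge\frac1{[k:\Q]}\int_\Omega\omega_{P_j}^d .
\]
Let $j\to\infty$ and then $t\to\mu$.
\end{proof}

\section{Proof of Theorem \ref{hilb}}

Integrable metrics are uniform limits of model metrics, and both the heights and $\ell$ are continuous under such limits. So we may assume that the $\ov M_i$ are hermitian $\Q$-line bundles on a model $\mathcal X$. By Lemma \ref{approx}, after changing $\mathcal X$, it suffices to approximate the numbers $\ov Q^d\cdot\ov M_i/Q^d$ for an ample $\ov Q$ on $\mathcal X$. We replace $X$ by the generic fibre of $\mathcal X$ and shrink $U$. We may also assume that $Y\to U$ is Galois, with group $G$.

A dense open subset of $U$ is finite \'etale over an open subset of $\mathbb A^d$. Hilbert's irreducibility theorem therefore gives an inert closed point $z_0\in U$. Choose further closed points $z_1,\dots,z_e\in U$ whose degrees have the index of $X$ as greatest common divisor.

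\smallskip
\emph{Reduction to a curve.} If $d\ge2$, apply Proposition \ref{key} with $Z=\{z_0,\dots,z_e\}$ and $S=\emptyset$. The generic fibre $X'$ of $\dv(s)$ is a smooth ample divisor, hence geometrically irreducible. It contains all the $z_j$. The normalisation $\mathcal X'$ of $\dv(s)$ is a model of $X'$ on which $\ov Q$ is ample, and by (c),
\[
\frac{\ov Q^{d-1}\cdot\ov M_i\cdot\mathcal X'}{Q^{d-1}\cdot X'}=\frac{\ov Q^d\cdot\ov M_i}{Q^d}+o(1).
\]
We fix a large $m$ and repeat. After $d-1$ steps we may assume that $X$ is a curve containing the $z_j$. The cover remains irreducible, because $z_0$ is inert.

\smallskip
\emph{The degree.} Put $q=\deg_XQ$. Every large multiple $D$ of the original index can be written as
\[
D=mq-\deg Z,
\]
where $Z$ belongs to a fixed finite set of effective divisors supported on $\{z_1,\dots,z_e\}$. We treat one $Z$ at a time.

Let $\p$ be a fixed prime where the fibre $X_\p$ is smooth and geometrically connected. For large $D$ we have $\Lambda_m/\p\Lambda_m=H^0(X_\p,mQ-Z)$. By Weil's Riemann hypothesis for curves, every divisor class of large degree on $X_\p$ contains a prime divisor. So, for any fixed effective divisor $E_\p$ on $X_\p$ and all large $D$, there is a class in $\Lambda_m/\p\Lambda_m$ whose divisor is $E_\p$ plus one prime divisor. We now choose finitely many pairs $(\p,E_\p)$, with distinct primes, independently of $D$.

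\smallskip
\emph{The Galois group.} We use van der Waerden's method. Take three large primes, whose fibres then have closed points of degrees $1$ and $2$. At the first let $E_\p=0$. At the second let $E_\p$ be a rational point. At the third let $E_\p$ be a point of degree $2$, to which we add a rational point if $D$ is even. (The two parities of $D$ are treated separately.)

\smallskip
\emph{Inertness.} Extend the cover to a $G$-torsor over an open subscheme $\mathcal U\subset\mathcal X$. Its fibre at $z_0$ is a Galois extension of $k(z_0)$ with group $G$. By Chebotarev's theorem, each conjugacy class of $G$ is the Frobenius class of infinitely many primes of $k(z_0)$ of degree one. Reducing $z_0$ at such a prime, we obtain for each class a new prime $\p$ and a point of $\mathcal U(\mathcal O_k/\p)$ with that Frobenius class. Let $E_\p$ be this point.

\smallskip
\emph{Conclusion.} Apply Proposition \ref{key} with these congruences, and write $\dv(s)|_X=Z+x$. The effective divisor $x$ has degree $D$. Its reduction at each chosen prime is reduced, so the degrees of the components of that reduction give the cycle type of Frobenius.

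The Galois group of $x$ thus contains a $D$-cycle, a $(D-1)$-cycle, and an element of which an odd power is a transposition. Hence $x$ is a closed point with group $\mathfrak S_D$. It lies in $U$ for large $D$, since $X\setminus U$ is finite.

At each of the remaining primes, Hensel's lemma gives an embedding $k(x)\to k_\p$ under which $x$ reduces to $E_\p$. So the image of $\operatorname{Gal}(\ov k/k(x))$ in $G$ meets every conjugacy class. By Jordan's lemma it equals $G$, which means that $x$ is inert.

Finally, (c) gives $D\,h_{\ov M_i}(x)=m\,\ov Q\cdot\ov M_i+o(m)$. Hence $h_{\ov M_i}(x)\to\ov Q\cdot\ov M_i/q$. Non-proportional sections give different points, and $m\ge D/q$. This yields the count. \qed

\section{Proof of Theorem \ref{main}}\label{smain}

The form $\h$ is positive definite on $A(\ov k)\otimes\R$. The algebra $\End(A)_\R$ acts on this space, with the Rosati involution as adjoint. The subspace $W=\Gamma\otimes\R$ is finite-dimensional and stable under $\End(A)_\R$.

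Let $\Pi$ be the compact set of non-zero self-adjoint idempotents of $\End(A)_\R$. For an abelian subvariety $B\ne A$, let $p_B\in\Pi$ be the orthogonal projector along $B$. For $\gamma\in\Gamma$ and $b\in B(\ov k)$ we have
\begin{equation}\label{proj}
\h(x-\gamma-b)\ge\h(p_Bx-p_B\gamma).
\end{equation}
Consider the positive semidefinite quadratic form on $\End(A)_\R$ given by
\[
q(\alpha)=\frac{\alpha^*L\cdot L^{d-1}\cdot V}{\deg V}.
\]

\begin{lemme}\label{kernel}
Suppose that $V$ is not $\Gamma$-degenerate. If $\alpha\ne0$ and $q(\alpha)=0$, then $\alpha x\in A(\ov k)\otimes\R$ is independent of $x\in V(\ov k)$ and does not lie in $W$.
\end{lemme}

\begin{proof}
The form $q$ has rational coefficients, so its kernel is spanned by elements of $\End(A)$. These contract $V$ to a point, which gives the first assertion.

The linear map $\alpha\mapsto\alpha x\bmod W$ on $\ker q$ is defined over $\Q$. It therefore suffices to prove the second assertion for $\alpha\in\End(A)$. Suppose that $\alpha x=\gamma\in\Gamma$. Choose $\beta\in\End(A)$ and $n\ge1$ with $\alpha\beta\alpha=n\alpha$. Then $nx-\beta\gamma\in\ker\alpha$. Since $\Gamma$ is saturated, $x\in\Gamma+B$, where $B\ne A$ is the identity component of $\ker\alpha$. But $V\subset x+B$, a contradiction.
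\end{proof}

Let $X$ be a resolution of $V$, and shrink $U$ so that it is an open subset of $X$ defined over $k$. Choose a finite Galois extension $k'/k$ over which $\End(A)$ and finitely many points spanning $W$ are defined. For a closed point $x$ of $X$, define a quadratic form on $\End(A)_\R\times W$ by
\[
F_x(\alpha,w)=\frac1{[k(x):k]}\sum_{x'}\h(\alpha x'-w),
\]
where $x'$ runs over the geometric points of $x$.

Take $\alpha\in\End(A)$ and $w\in\Gamma\cap A(k')$. Pull back $\ov L$ by $x\mapsto\alpha x-w$, take the norm from $k'$ to $k$, and divide by $[k':k]$. This gives a class $\ov M_{\alpha,w}\in\mathcal E(X)$ with
\[
h_{\ov M_{\alpha,w}}(x)=F_x(\alpha,w),\qquad \frac{M_{\alpha,w}\cdot L^{d-1}}{L^d}=q(\alpha).
\]
Finitely many of these heights determine $F_x$.

Choose a generic sequence $(x_n)$ with $\h(x_n)\to\mu$. Let $\ell_0$ be an associated height functional, and let $F_0$ be the limit of the $F_{x_n}$ along the same ultrafilter. The form $F_0$ is positive semidefinite and restricts to $\h$ on $0\times W$. Hence
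\[
q_0(\alpha)=\min_{w\in W}F_0(\alpha,w)
\]
is a positive semidefinite quadratic form. By Lemma \ref{kernel} it is positive definite on $\ker q$. So $q_0+q$ is positive definite, and we put $c=\frac12\min_\Pi(q_0+q)>0$.

Let $\ell$ be obtained from $\ell_0$ by \eqref{shift} with $s=\theta-\mu$. Then
\[
\ell(\ov L)=\theta,\qquad\ell(\ov M_{\alpha,w})=F_0(\alpha,w)+s\,q(\alpha).
\]
Apply Theorem \ref{hilb} to $\ell$, with the cover $Y=U_{k'}$. We get the required number of points satisfying (i) and (iii), with $F_x$ as close as we wish to $F_0+sq$.

Such a point is inert in $U_{k'}$, so its conjugates over $k$ are also conjugate over $k'$. Hence $F_x(\alpha,w)=\h(\alpha x-w)$. All the forms involved have the same positive definite restriction to $0\times W$, so their minima over $w$ vary continuously, uniformly for $\alpha\in\Pi$. Given $\eta>0$, we can therefore arrange by \eqref{proj} that
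\[
\Delta_1(x)\ge\min_{\alpha\in\Pi}\min_{w\in W}F_x(\alpha,w)\ge\min_\Pi(q_0+sq)-\eta\ge2c\min\{1,s\}-\eta .
\]
Taking $\eta=c\min\{1,s\}$ proves (ii). \qed

\begin{rem}
If $V$ lies in no translate of a proper abelian subvariety, then $q$ is positive definite. The proof then gives $\Delta_1(x)\ge(\theta-\mu)\min_\Pi q-\varepsilon$, with a geometric constant independent of $\Gamma$. Take $V=A=E^g$, a power of an elliptic curve with the product polarisation. Then $\min_\Pi q=1/g$, while every point satisfies $\Delta_1(x)\le\h(x)/g$. So this constant is best possible in general.
\end{rem}

\section{Proof of Theorem \ref{gap}}

We keep the notation of Section \ref{smain}. We enlarge $k$ so that $k'=k$, and fix an embedding of $k$ in $\C$.

\begin{propo}\label{rigid}
Let $(\alpha,w)\in\End(A)_\R\times W$ satisfy $(\alpha^*L)^d\cdot V>0$. Suppose that some generic sequence $(x_n)$ in $V$ satisfies $\h(x_n)\to\mu$ and $\h(\alpha x_n-w)\to0$. Then $V$ is a translate of an abelian subvariety.
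\end{propo}

\begin{proof}
By the theorem of the cube, $\ov M_{\alpha,w}$ is quadratic in $(\alpha,w)$, so it is defined for real arguments. It is nef for rational arguments. Thus $\ov P=\ov M_{\alpha,w}$ is a nef real class, with height $\h(\alpha x-w)$ and with $P^d>0$.

Let $|\cdot|^2$ be the hermitian form of $L$ on $\Lie A(\C)$. The curvature $\omega_P$ is given on $T_xV$ by $|\alpha\zeta|^2$. The set $V^\circ$ of smooth points where $\alpha$ is injective on $T_xV$ is a dense open subset of $V(\C)$.

\smallskip
\emph{Step 1: the space $\alpha(T_xV)$ does not depend on $x\in V^\circ$.} This is a variant of the diagonal argument of \cite{Ul,Zh2}. Choose a generic sequence of pairs $(x_n,x_{n'})$ in $V\times V$, with $n,n'\to\infty$. For rational $t\ge0$, let $\ov P_t$ be the nef real class on $X\times X$, built in the same way as $\ov P$, whose height is
\[
\h(\alpha x-w)+\h(\alpha x'-w)+t\,\h(\alpha x-\alpha x').
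\]
These heights all tend to $0$ along our sequence, and $P_t^{2d}\ge P_0^{2d}>0$. By Lemma \ref{equi}, $\omega_{P_t}^{2d}=\kappa(t)\,\omega_{P_0}^{2d}$ for a constant $\kappa(t)$.

At a point $(x,x')\in V^\circ\times V^\circ$, the number $\kappa(t)$ is the determinant of the form
\[
|\alpha\zeta|^2+|\alpha\zeta'|^2+t\,|\alpha\zeta-\alpha\zeta'|^2
\]
relative to its value at $t=0$. This is a polynomial in $t$ of degree $\dim(\alpha T_xV+\alpha T_{x'}V)$. For $x=x'$ the degree is $d$. It is therefore $d$ for all $x,x'$, which proves the claim.

It follows that, up to a constant factor, $\omega_P^d=\varphi\wedge\ov\varphi$ on $V^\circ$ for a single invariant holomorphic $d$-form $\varphi$ on $A(\C)$.

\smallskip
\emph{Step 2: the forms $\omega_L^d$ and $\omega_P^d$ are proportional on $V$.} Let $\ell$ be a height functional associated with $(x_n)$. Then $\ell(\ov P)=0$ and $\ell(\ov L)=\mu$. By Lemma \ref{equi}, $\ov P^d\cdot\ov L=\mu P^d$. By Lemma \ref{schwarz}, no point of $V$ has height less than $\mu$. So $\ov L-\mu$ is nef, and $\ell$ vanishes on it. Applying Lemma \ref{equi} to both $\ov P$ and $\ov L-\mu$ gives $\omega_L^d/L^d=\omega_P^d/P^d$.

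\smallskip
\emph{Step 3.} Take orthonormal coordinates $z_i$ on $\Lie A(\C)$. Then $\omega_L^d$ is a constant multiple of $\sum_{|I|=d}dz_I\wedge d\ov z_I$. By Steps 1 and 2, the holomorphic functions $f_I=dz_I/\varphi$ on $V^\circ$ have $\sum|f_I|^2$ constant. Applying $\partial\ov\partial$ shows that each $f_I$ is locally constant.

The $f_I$ are Pl\"ucker coordinates of $T_xV$. So $V$ is locally a translate of a linear subspace, and its stabiliser has dimension $d$. Thus $V$ is a translate of an abelian subvariety.
\end{proof}

Suppose now that (a) or (b) of Theorem \ref{gap} fails. In both cases $V$ is not a translate of an abelian subvariety. There is a generic sequence $(x_n)$ with $\h(x_n)\to\mu$ and $\Delta_d(x_n)\to0$. By \eqref{proj},
\[
\h(p_{B_n}x_n-w_n)\to0
\]
for some $B_n$ of codimension at least $d$ and some $w_n\in W$. The $w_n$ are bounded. Passing to a subsequence, we may assume that $p_{B_n}\to\alpha\in\Pi$ and $w_n\to w$. Then $\h(\alpha x_n-w)\to0$, and the projector $\alpha$ has rank at least $d$ on $\Lie A(\C)$. Proposition \ref{rigid} forces
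\begin{equation}\label{zero}
(\alpha^*L)^d\cdot V=0 .
\end{equation}

In case (a), this says that $q(\alpha)=0$. By Lemma \ref{kernel}, $\alpha x_n$ is a fixed vector outside $W$. This contradicts $\h(\alpha x_n-w)\to0$.

In case (b) we use Ax's theorem, as Habegger does in \cite{Ha}. We need it in the following form \cite[Theorem 1]{Ax}. Let $A_1$ be a complex abelian variety and $E$ a linear subspace of $\Lie A_1$. Let $\mathcal Y\subset\exp E$ be an irreducible analytic germ at $0$ whose Zariski closure $\ov{\mathcal Y}$ generates $A_1$. Then
\[
\dim A_1\le\dim E+\dim\ov{\mathcal Y}-\dim\mathcal Y .
\]

Choose a very general point $x\in V(\C)$. By \eqref{zero}, $\alpha$ has constant rank less than $d$ on the tangent spaces of $V$ near $x$. So there is a germ $\mathcal Y$ of positive dimension at $0$, inside both $V-x$ and the local exponential of $\ker\alpha$. Let $A_1$ be the abelian subvariety generated by $\ov{\mathcal Y}$, and let $\pi:A\to A/A_1$ be the projection. Since $x$ is very general, the fibre of $\pi|_V$ at $x$ has dimension $d-\dim\pi(V)$. Ax's theorem with $E=\ker\alpha\cap\Lie A_1$ gives
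\[
d-\dim\pi(V)\ge\dim\ov{\mathcal Y}\ge\operatorname{rk}(\alpha|_{\Lie A_1})+1 .
\]
In particular $\dim\pi(V)<d$, so $\pi(V)=A/A_1$ by hypothesis. Then
\[
d\ge\dim A/A_1+\operatorname{rk}(\alpha|_{\Lie A_1})+1\ge\operatorname{rk}\alpha+1\ge d+1,
\]
a contradiction. \qed

\section{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{dens}]
The geometric components of $V$ are conjugate. They are therefore all non-degenerate, and they have the same $\mu$ and the same ratio $\h/\deg$ as $V$. So we may assume that $V$ is geometrically irreducible. The case of a point is trivial. Otherwise, density follows from Theorem \ref{main} with $\Gamma=A_{\rm tors}$, with $\theta=\mu+\varepsilon/2$, and with $\varepsilon/2$ in place of $\varepsilon$.

Suppose that $0<d<\dim A$. If $V$ has a point of height less than $\mu$, Lemma \ref{schwarz} with $\ov P=\ov L$ gives $\h(V)>\mu\deg V$. Otherwise $\ov L-\mu$ is nef on $V$, so
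\[
0\le(\ov L-\mu)^{d+1}\cdot V=\h(V)-(d+1)\mu\deg V .
\]
As $V$ is not a torsion subvariety, $\mu>0$ by \cite{Zh2}. The strict inequality follows again.
\end{proof}

\begin{proof}[Proof of Corollary \ref{semiab}]
We use N\'eron's specialisation argument \cite[\S11.1]{Se}. Let $A_0$ be the abelian quotient of $G$, and put $G'=A_0\times\mathbb G_m$. If $H$ is a proper algebraic subgroup of $G$, then $G/H$ either has a non-zero abelian quotient or is a non-zero torus. In both cases some non-zero homomorphism $G\to G'$ vanishes on $H$. Enlarge $k$ so that all homomorphisms $G\to G'$ are defined over it.

Let $\Lambda\subset G'(k(V))$ consist of the elements having a positive multiple of the form $\phi|_V$, with $\phi\in\operatorname{Hom}(G,G')$. This group is finitely generated. Indeed, $A_0(k(V))$ is finitely generated by the Mordell--Weil--Lang--N\'eron theorem, and the projection of $\Lambda$ to $\mathbb G_m$ lies in the unit group of a normal finitely generated $\mathbb Z$-algebra.

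Choose a smooth dense open set $U\subset V$ on which all elements of $\Lambda$ are defined. Choose an irreducible Galois \'etale cover $Y\to U$ which splits the finite \'etale schemes $[2]^{-1}(\lambda)$ for all $\lambda\in\Lambda$.

Let $x\in U$ be inert, and let $N$ be the kernel of evaluation at $x$ on $\Lambda$. If $\lambda\in N$, then $[2]^{-1}(\lambda)$ has the $k(x)$-point $0$ above $x$. Since $x$ is inert, this point lies on a section $\lambda'$ over $U$. Then $\lambda'\in N$ and $2\lambda'=\lambda$. Thus $N=2N$, so $N$ is finite. Torsion sections are constant, so $N=0$.

A non-zero $\phi$ does not vanish on $V$, and hence does not vanish at $x$. So $x$ lies in no proper algebraic subgroup. To finish, take the functional of a generic sequence whose heights tend to the essential minimum, shift it by \eqref{shift} to have value $\theta$, and apply Theorem \ref{hilb} on arbitrarily small open subsets of $U$.
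\end{proof}

\begin{proof}[Proof of Corollary \ref{conj}]
Enlarge $\Gamma$ to a saturated group containing $A(k)$. By hypothesis, $V$ is still not $\Gamma$-degenerate. Let $x_1,\dots,x_D$ be the conjugates, in any order, of a point $x$ given by Theorem \ref{main}.

If $(x_1,\dots,x_{D-1})$ is degenerate, there is a relation $\sum_{j<D}\alpha_jx_j=0$ with $\alpha_j\in\End(A)$ and some $\alpha_i\ne0$. Applying the transposition of $i$ and $D$ and subtracting gives $\alpha_i(x_i-x_D)=0$. By double transitivity, $\alpha_i(x-x_j)=0$ for every $j$. Hence
\[
\alpha_i\Bigl(Dx-\sum_jx_j\Bigr)=0 .
\]
Since $\sum_jx_j\in A(k)\subset\Gamma$, the point $x$ is $\Gamma$-degenerate. This contradicts (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} F. Amoroso and S. David, Densit\'e des points \`a coordonn\'ees multiplicativement ind\'ependantes, \emph{Ramanujan J.} 5 (2001), 237--246.

\bibitem{Ax} J. Ax, Some topics in differential algebraic geometry I: analytic subgroups of algebraic groups, \emph{Amer. J. Math.} 94 (1972), 1195--1204.

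\bibitem{Ba} F. Balla\"y, Successive minima and asymptotic slopes in Arakelov geometry, \emph{Compos. Math.} 157 (2021), 1302--1339.

\bibitem{BMQS} J. I. Burgos Gil, R. Menares, B. Qu and M. Sombra, Closing the gap around the essential minimum of height functions with linear programming, arXiv:2601.18978.

\bibitem{Cha} F. Charles, Arithmetic ampleness and an arithmetic Bertini theorem, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 54 (2021).

\bibitem{Che} H. Chen, Arithmetic Fujita approximation, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 43 (2010), 555--578.

\bibitem{DH} S. David and M. Hindry, Minoration de la hauteur de N\'eron--Tate sur les vari\'et\'es ab\'eliennes de type C.M., \emph{J. Reine Angew. Math.} 529 (2000), 1--74.

\bibitem{GLL} O. Gabber, Q. Liu and D. Lorenzini, The index of an algebraic variety, \emph{Invent. Math.} 192 (2013), 567--626.

\bibitem{Ha} P. Habegger, Intersecting subvarieties of abelian varieties with algebraic subgroups of complementary dimension, \emph{Invent. Math.} 176 (2009), 405--447.

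\bibitem{Ph} P. Philippon, Sur des hauteurs alternatives III, \emph{J. Math. Pures Appl.} 74 (1995), 345--365.

\bibitem{QY} B. Qu and H. Yin, Arithmetic Demailly approximation theorem, arXiv:2208.13230.

\bibitem{Ra} N. Ratazzi, Densit\'e de points et minoration de hauteur, \emph{J. Number Theory} 106 (2004); arXiv:math/0304046.

\bibitem{Se} J.-P. Serre, \emph{Lectures on the Mordell--Weil theorem}, Vieweg, 1989.

\bibitem{Sz} M. Szachniewicz, Existential closedness of $\ov\Q$ as a globally valued field via Arakelov geometry, arXiv:2306.06275.

\bibitem{Ul} E. Ullmo, Positivit\'e et discr\'etion des points alg\'ebriques des courbes, \emph{Ann. of Math.} 147 (1998), 167--179.

\bibitem{Y1} X. Yuan, Big line bundles over arithmetic varieties, \emph{Invent. Math.} 173 (2008), 603--649.

\bibitem{Y2} X. Yuan, On volumes of arithmetic line bundles, \emph{Compos. Math.} 145 (2009), 1447--1464.

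\bibitem{Zh1} S. Zhang, Small points and adelic metrics, \emph{J. Algebraic Geom.} 4 (1995), 281--300.

\bibitem{Zh2} S. Zhang, Equidistribution of small points on abelian varieties, \emph{Ann. of Math.} 147 (1998), 159--165.

\end{thebibliography}

\end{document}
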